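\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\mc}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{mylemma}[mytheo]{Lemma}
\newtheorem{mycoro}[mytheo]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Zeros of the weight two Eisenstein series of a Fuchsian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the zeros of the weight two Eisenstein series of an arbitrary cofinite Fuchsian group with a cusp at $\infty$. There is exactly one zero for each finite cusp equivalent to $\infty$, and we give sharp bounds for its distance from that cusp. We also decide when the zeros are given by an exact series; for $\Gamma_0(N)$ with $N>1$ this happens if and only if $N$ is a prime power. For the modular group we find the best constants in the approximation of Wood and Young, to every order.
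\end{abstract}

\maketitle

\section{Introduction}
A modular form has finitely many zeros in a fundamental domain, and for Eisenstein series much is known about where they are. Rankin and Swinnerton-Dyer \cite{RS} placed the zeros of $E_k$, $k\geq 4$, on the unit circle, and results of the same kind hold for some other groups of genus zero \cite{Hahn} \cite{MNS}. The derivative of a modular form behaves quite differently. Its zero set is not invariant, and it meets infinitely many orbits \cite{BS} \cite{SaSe}.

The basic example is $E_2=\frac{1}{2\pi i}\Delta'/\Delta$. Wood and Young \cite[Theorem 3.1]{WY} proved that each reduced fraction $-d/c$ is accompanied by a zero $z$ of $E_2$ with
\begin{equation}\label{eq:WY}
\Big|z+\frac dc-\frac{\pi i}{6c^2}\Big|\leq \frac{.000283}{c^2(6/\pi)^2}.
\end{equation}
Independently, Imamo\u{g}lu, Jermann, and T\'oth \cite{IJT} showed that the left side lies between $.000075/c^2$ and $.0000777/c^2$. Both papers show that there are no other zeros. Much earlier, Watson \cite{Watson} had found a convergent series for the zeros. Sebbar \cite{Sebbar} has recently used it to count them and to find the limiting distribution of their displacements, and Bonk \cite{Bonk} has described the conformal map behind these results. In other directions, Choi and Im located the zeros for the Fricke groups of levels $2$ and $3$ (see the introduction of \cite{IKL}), and van Ittersum and Ringeling \cite{vIR} counted the critical points of a real form of level one in each translate of the fundamental domain. All of this work concerns a few particular triangle groups.

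In this paper we treat every cofinite Fuchsian group with a cusp. We show that the zeros of the weight two Eisenstein series always correspond one-to-one to the finite cusps equivalent to $\infty$, and we bound the distance from each zero to its cusp (Theorem \ref{thm:main}). The proof follows the curves on which the series is negative, and uses no information about a fundamental domain. It also locates the zeros of the derivative of any cusp form (Theorem \ref{thm:cuspform}).

One might hope for an exact formula like Watson's for every group. This is false, and we give a necessary and sufficient condition for it (Theorem \ref{thm:criterion}). We then determine the levels $N$, and the signatures, for which it holds (Theorem \ref{thm:class}). Finally, for the modular group we replace \eqref{eq:WY} by the best possible inequality (Theorem \ref{thm:sharp}).

\section{Background}
Let $\Gamma\subset PSL_2(\mr)$ be a discrete group such that $X=\Gamma\backslash\mh$ has finite area $V$, and such that the stabilizer $\Gamma_\infty$ is generated by $z\mapsto z+1$. Any cusp of any cofinite group can be put in this position by conjugation. We write $z=x+iy$, $q=e(z)=e^{2\pi iz}$, and
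\[
v_0=2/V .
\]
Call a cusp \emph{principal} if it is equivalent to $\infty$, and \emph{secondary} otherwise. Each cusp is $\sigma\infty$ for a scaling matrix $\sigma\in PSL_2(\mr)$, which conjugates its stabilizer to the integer translations. For principal cusps we take $\sigma\in\Gamma$. A principal cusp $\fa\neq\infty$ will always be written as
\begin{equation}\label{eq:cusp}
\fa=\gamma^{-1}\infty=-d/c,\qquad \gamma=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in\Gamma,\quad c>0 .
\end{equation}
Then $c\geq1$ by Shimizu's lemma, and both $c$ and $a/c \bmod 1$ depend only on $\fa$.

We recall the Kronecker limit formula for $\Gamma$; see \cite{Goldstein} and \cite[Chapters 3 and 6]{Iwaniec}. The series $\mathcal E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\im\gamma z)^s$ satisfies
\[
V\mathcal E(z,s)=\frac1{s-1}+K(z)+O(s-1).
\]
Here $K$ is real and $\Gamma$-invariant, $K+\log y$ is harmonic, and as $y\to\infty$,
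\begin{equation}\label{eq:Kcusp}
K(\sigma z)+\log y=\begin{cases}Vy+O(1),&\sigma\infty\text{ principal},\\ O(1),&\sigma\infty\text{ secondary}.\end{cases}
\end{equation}
These properties determine $K$ up to a constant, because a bounded harmonic function on $X$ is constant. We ignore such constants. Define
\begin{equation}\label{eq:Edef}
E(z)=\frac{2i}{V}\,\partial_z(K+\log y),\qquad u(z)=2iy\,\partial_zK=VyE(z)-1 .
\end{equation}
The holomorphic function $E=1+O(q)$ is the \emph{weight two Eisenstein series} of $\Gamma$. Indeed $E-\frac1{Vy}$ is Hecke's regularization of $\sum_{\Gamma_\infty\backslash\Gamma}(cz+d)^{-2}$. The function $|u|$ is the hyperbolic length of the gradient of $K$, so it is $\Gamma$-invariant. Also $u$ vanishes at every elliptic point.

For the modular group, $v_0=6/\pi$ and $E=E_2$. In this case we denote $K$ and $u$ by $K_1=-\frac16\log|\Delta|-\log y$ and $u_1$. M\"obius inversion shows that the series $\mathcal E$ of $\Gamma_0(N)$ is a function of $s$ times $\sum_{\delta|N}\mu(\delta)\delta^{-s}\mathcal E_1(Nz/\delta,s)$, where $\mathcal E_1$ has level one. Thus for $\Gamma_0(N)$,
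\begin{equation}\label{eq:KN}
K(z)=\frac N{\varphi(N)}\sum_{\delta|N}\frac{\mu(\delta)}{\delta}K_1(Nz/\delta).
\end{equation}
For example, $E(z)=(p^2E_2(pz)-E_2(z))/(p^2-1)$ in prime level $p$.

\section{The location of the zeros of $E(z)$}
The two highest zeros of $E_2$, up to translation, are $iy_1$ and $\frac12+iy_2$, where \cite{WY}
\[
y_1=0.5235217000179992\dots,\qquad y_2=0.1309190303967624\dots.
\]
Below each of them is a vertical segment on which $E_2$ is negative, and this segment leads to the corresponding rational number. The same picture holds for every zero and every group, once we allow the segments to bend.

\begin{mytheo}\label{thm:main}
For every $\Gamma$, the zeros of $E$, repeated according to multiplicity, can be listed as $z_\fa$, where $\fa=-d/c$ runs once over the principal cusps other than $\infty$. The zero $z_\fa$ is joined to $\fa$ by a curve along which $E$ decreases from $0$ to $-\infty$, and
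\begin{equation}\label{eq:main}
\frac1{c^2}\ll \im z_\fa\leq\Big|z_\fa+\frac dc\Big|\ll\frac{\log 2c}{c^2}.
\end{equation}
If $X$ has one cusp, the factor $\log 2c$ may be omitted. If $X$ has more than one cusp, then $\im z_\fa\gg c^{-2}\log c$ along a sequence with $c\to\infty$. The implied constants depend only on $\Gamma$.
\end{mytheo}

Next we ask for an exact formula. Let $[q^n]$ denote the coefficient of $q^n$, and put
\begin{equation}\label{eq:vdef}
v(w)=v_0+\sum_{n\geq1}v_ne(nw),\qquad v_n=-\frac1{2\pi n}[q^n]\exp\Big(-\frac{2\pi nv_0}{E}\Big).
\end{equation}
For the modular group this is Watson's series. We also need
\[
Q=E^2+iv_0E',
\]
which is a modular form of weight $4$. It equals $E_4$ in level one.

\begin{mytheo}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] The series \eqref{eq:vdef} converges for $\im w>0$.
\item[(b)] We have $|u|\leq1$ at each zero of $Q$ in $\mh$.
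\item[(c)] For every $\fa$ as in \eqref{eq:cusp}, the series \eqref{eq:vdef} converges at $w=a/c$, and
\begin{equation}\label{eq:exact}
z_\fa=-\frac dc+\frac{i}{c^2\,v(a/c)} .
\end{equation}
\end{enumerate}
\end{mytheo}
We call $\Gamma$ \emph{regular} if these conditions hold. Note that (b) involves only finitely many points of $X$. Keeping only the constant term of $v$ in \eqref{eq:exact} gives $-d/c+iV/(2c^2)$, so the number $\pi/6$ in \eqref{eq:WY} is half the area of the modular surface.

\begin{mytheo}\label{thm:class}
\begin{enumerate}
\item[(i)] The group $\Gamma_0(N)$ is regular if and only if $N=1$ or $N$ is a prime power.
\item[(ii)] Every triangle group with a cusp is regular, as is every group of signature $(0;2,2,2,\infty)$ or $(1;\infty)$. Every other signature with a cusp is the signature of a group that is not regular.
\end{enumerate}
\end{mytheo}
Part (ii) covers all Hecke groups, all once-punctured torus groups, and the Fricke group of level $5$. For the modular group we can say more.

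\begin{mytheo}\label{thm:sharp}
There is a probability measure $\nu$ on $(0,e^{-\pi\sqrt3}]$ such that the zeros of $E_2$ are
\begin{equation}\label{eq:stieltjes}
z_\fa=-\frac dc+\frac{\pi i}{6c^2}\int\frac{d\nu(s)}{1+s\,e(a/c)} .
\end{equation}
Let $\nu_n=\int s^nd\nu$. For each $M\geq1$, the scaled error
\begin{equation}\label{eq:error}
c^2\Big|z_\fa+\frac dc-\frac{\pi i}{6c^2}\sum_{0\le n<M}(-1)^n\nu_n\,e(na/c)\Big|
\end{equation}
is a strictly increasing function of the distance from $a/c$ to the nearest integer. In particular,
\begin{equation}\label{eq:sharp}
\frac\pi6-y_1\leq c^2\Big|z_\fa+\frac dc-\frac{\pi i}{6c^2}\Big|\leq4y_2-\frac\pi6,
\end{equation}
with equality on the left exactly when $c=1$, and on the right exactly when $c=2$.
\end{mytheo}
The two bounds in \eqref{eq:sharp} are $.00007707558\dots$ and $.00007734598\dots$, so the best constant in \eqref{eq:WY} is $.00028212\dots$. The numbers $(-1)^n\nu_n$ are the Fourier coefficients of $v_0/v$; for instance $\nu_1=24e^{-12}$ and $\nu_2=6840e^{-24}$. The case $M=2$ identifies the worst case of the error term in \cite[Theorem 6.3]{WY}. Formula \eqref{eq:stieltjes} also contains Sebbar's result \cite{Sebbar} that $\re z_\fa+d/c$ has the sign of $\sin(2\pi a/c)$.

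\section{An equivariant function}
As in \cite{BS} \cite{SaSe} \cite{WY}, we use the function
\[
h(z)=z-\frac{iv_0}{E(z)}=z-\frac{2iy}{1+u(z)},
\]
whose poles are the zeros of $E$. For $g=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})\in PSL_2(\mr)$, define $E_g$ and $u_g$ by \eqref{eq:Edef} with $K\circ g$ in place of $K$. They depend only on the coset $\Gamma g$, and $|u_g|=|u\circ g|$. The chain rule gives
\[
E(g\tau)=(c\tau+d)^2E_g(\tau)-iv_0c(c\tau+d).
\]
When $c\neq0$, we put $z=g\tau$ and $\omega=\tau-g^{-1}\infty$, and obtain
\begin{equation}\label{eq:transform}
E(z)=c^2\big(\omega^2E_g(\tau)-iv_0\omega\big),\qquad z=g\infty-\frac1{c^2\omega},\qquad y=\frac{\im\tau}{c^2|\omega|^2}.
\end{equation}
The transformation law can be rewritten as $g^{-1}h(g\tau)=\tau-iv_0/E_g(\tau)$. In particular $h(\gamma z)=\gamma h(z)$ for $\gamma\in\Gamma$. We also have
\begin{equation}\label{eq:hfacts}
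h'=\frac{Q}{E^2},\qquad \im h=y\,\frac{|u|^2-1}{|1+u|^2},\qquad Q|_4g=E_g^2+iv_0E_g' .
\end{equation}
Thus $Q$ has weight $4$, with value $1$ at the principal cusps and $0$ at the secondary ones. It follows that \emph{no $E_g$ is constant}, since otherwise $Q|_4g$ would be a nonzero constant of weight $4$ for $g^{-1}\Gamma g$. Set
\[
\Omega^+=\{|u|>1\},\qquad\Omega^-=\{|u|<1\}.
\]
These are the preimages under $h$ of the upper and lower half planes $\mh^\pm$.

At a secondary cusp, \eqref{eq:Kcusp} gives
\begin{equation}\label{eq:secondary}
E_\sigma(\tau)=\beta e(m\tau)\big(1+O(e^{-2\pi\im\tau})\big)
\end{equation}
for some $\beta\neq0$ and $m\geq1$. Fix a large $Y$, and attach to each cusp $\fa=\sigma\infty$ the horoball $B_\fa=\sigma\{\im\tau>Y\}$. We may assume that their closures in $\mh$ are disjoint, and that $\re E>0$ and $|u|>1$ on $\overline B_\infty$. Since $u_\sigma=-1+V\im(\tau)E_\sigma$, we may also assume that in a secondary horoball
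\begin{equation}\label{eq:walls}
|u_\sigma(\tau)|<1\text{ on the vertical lines where }\beta e(m\tau)>0 .
\end{equation}
Let $T(z)=\im\sigma^{-1}z$ if $z$ lies in a secondary horoball $B_{\sigma\infty}$, and let $T(z)=Y$ otherwise. Outside the principal horoballs,
\begin{equation}\label{eq:outside}
K=-\log T+O(1),\qquad |u|=1+O(1/T).
\end{equation}
Inside them, $K$ and $|u|$ both tend to $\infty$ with the height $\im\tau$. Hence along any sequence of points,
\begin{equation}\label{eq:escape}
\begin{gathered}
\text{if $K+|u|\to+\infty$, then $|u|\to\infty$,}\\
\text{and the points eventually lie in principal horoballs.}
\end{gathered}
\end{equation}

\section{The negative locus of $E$}
Suppose $E$ takes the value $-t_0\leq0$ at $z_0$ with multiplicity $m$. In a suitable local coordinate, $E=-t_0+\zeta^m$. So the set where $E\leq0$ consists locally of $m$ outgoing rays, on which $\zeta^m<0$, together with $m$ incoming rays, on which $\zeta^m>0$, if $t_0>0$. We agree to continue the incoming ray $\arg\zeta=2\pi j/m$ by the outgoing ray $\arg\zeta=(2j+1)\pi/m$. An \emph{arc} is a maximal path $z(t)$, defined on a subinterval of $[0,\infty)$, that obeys this rule and satisfies
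\[
E(z(t))=-t .
\]
Every ray lies on exactly one arc. On an arc we have $y<Y$ and $|u|=1+Vty$, so $z(t)\in\Omega^+$ for $t>0$. The proof of Theorem \ref{thm:main} rests on the following identity.

\begin{mylemma}\label{lem:L}
Along an arc, the function $L=K+|u|+\log y$ satisfies $dL/dt=Vy$.
\end{mylemma}
\begin{proof}
Let $H=K+\log y$. By \eqref{eq:Edef}, $H_y+iH_x=VE=-Vt$ at $z(t)$. Hence $dH=-Vt\,dy$ along the arc, and $L=H+1+Vty$ has $dL=Vy\,dt$. This calculation is valid away from the discrete set of times at which $E'=0$, and the identity extends to those times by continuity.
\end{proof}

\begin{mylemma}\label{lem:global}
Every arc is defined on all of $[0,\infty)$, and enters a principal horoball other than $B_\infty$.
\end{mylemma}
\begin{proof}
By maximality, the only endpoint that can belong to the parameter interval is $0$. Let $t_*\in[0,\infty]$ be an endpoint that does not belong to it. We claim that $y\to0$ as $t\to t_*$. If not, $z(t)$ has a limit point $z_*$ in $\mh/\mz$. Then $E(z_*)=-t_*$, the arc lies on one of the rays at $z_*$, and so it extends to $t_*$, which is a contradiction.

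Since $0<dL/dt<VY$, the function $L$ is bounded below as $t\to t_*$. Therefore $K+|u|\to+\infty$. By \eqref{eq:escape}, the arc enters a principal horoball and $1+Vty\to\infty$. The latter forces $t_*=\infty$.
\end{proof}

\begin{mylemma}\label{lem:local}
Suppose $Y$ is large enough, and let $\fa$ be as in \eqref{eq:cusp}. The points of $\overline B_\fa$ at which $E\leq0$ form the part $t\geq t_1$ of a single arc, and this arc tends to $\fa$. Moreover $z(t_1)\in\partial B_\fa$, and
\[
t_1\asymp c^2,\qquad y(t_1)\asymp|z(t_1)-\fa|\asymp c^{-2}.
\]
\end{mylemma}
\begin{proof}
Apply \eqref{eq:transform} with $g=\gamma^{-1}$, so that $\omega=\tau-a/c$. For $\im\tau\geq Y$ we have $E(z)=c^2\phi(\tau)^2$, where
\[
\phi(\tau)=\omega\big(E(\tau)-iv_0/\omega\big)^{1/2}=\omega\big(1+O(1/Y)\big),
\]
uniformly in $\fa$. We must solve $\re\phi=0$. When $|\re\omega|\geq\im\omega$, the sign of $\re\phi$ is that of $\re\omega$. When $|\re\omega|\leq\im\omega$, differentiation gives $\phi'=1+O(1/Y)$. So there is exactly one solution on each horizontal line, and the solutions form a smooth curve in this sector. Along it $\phi'\ne0$ and $\im\phi\asymp|\omega|\asymp\im\tau$, so $\im\phi$ increases strictly to $\infty$. The estimates follow from \eqref{eq:transform} at $\im\tau=Y$.
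\end{proof}

By Lemmas \ref{lem:global} and \ref{lem:local}, the arcs correspond one-to-one to the principal cusps $\fa\neq\infty$. Every arc starts at a zero, and a zero of multiplicity $m$ is the start of exactly $m$ arcs. We define $z_\fa$ to be the starting point of the arc that tends to $\fa$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only the estimates remain. Consider the arc of $\fa$ for $0\leq t\leq t_1$. By Lemma \ref{lem:local} this part avoids all principal horoballs, so \eqref{eq:outside} gives $L=\log(y/T)+O(1)$. Since $L$ increases and $L(t_1)=-2\log c+O(1)$, we obtain $c^2y\ll T$. Using \eqref{eq:outside} again,
\[
Vty=|u|-1\ll\frac1T\ll\frac1{c^2y}.
\]
Thus $y\ll c^{-1}t^{-1/2}$, and $L(t_1)-L(0)=V\int_0^{t_1}y\,dt\ll1$. We conclude that
\begin{equation}\label{eq:yT}
y\asymp T/c^2\qquad(0\leq t\leq t_1).
\end{equation}
This gives the lower bound in \eqref{eq:main}.

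Let $T_0$ be the maximum of $T$ on this part of the arc. If $X$ has one cusp then $T_0=Y$. In general, suppose $z(t)=\sigma\tau$ is in a secondary horoball. Taking real parts in \eqref{eq:transform} gives $v_0T\leq|\omega|^2|E_\sigma(\tau)|\ll|\omega|^2e^{-2\pi T}$. The lower left entry of $\sigma$ is bounded away from zero, because the horoball misses $B_\infty$. Hence $y\ll T/|\omega|^2\ll e^{-2\pi T}$, and \eqref{eq:yT} shows that $T_0\ll\log2c$.

We now prove $|z(0)-z(t_1)|\ll T_0/c^2$, which gives the upper bounds. Cut $[0,t_1]$ into consecutive steps, as follows. A step that begins outside all horoballs ends when the arc first reaches hyperbolic distance $1$ from the point where the step began. A step that begins inside a secondary horoball ends when the arc first leaves it. The last step is cut off at $t_1$.

A step of the first kind moves $z$ by $O(c^{-2})$, by \eqref{eq:yT}. During a step of the second kind, $\re\tau$ varies by at most $1$, by \eqref{eq:walls}. So the endpoints $z=\sigma\tau$ and $z'=\sigma\tau'$ of such a step satisfy
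\[
|z-z'|=|\tau-\tau'|\Big(\frac{\im z\,\im z'}{\im\tau\,\im\tau'}\Big)^{1/2}\ll\frac{T_0}{c^2}.
\]
No two consecutive steps are of the second kind, and $t_1\ll c^2$. It therefore suffices to show that a complete step $[t,t']$ of the first kind has $(t'-t)y(t)\gg1$, for then there are $O(1)$ steps.

Suppose that $(t'-t)y(t)\to0$ along a sequence of such steps, possibly on different arcs. For each step let $g(\zeta)=x(t)+y(t)\zeta$, so that $E_g(\zeta)=y(t)E(g\zeta)$. For each $r\in(0,1]$, the step provides a point $\zeta$ at hyperbolic distance $r$ from $i$ with $|E_g(\zeta)-E_g(i)|\leq(t'-t)y(t)$. The cosets $\Gamma g$ lie in a compact set, so a subsequence converges to some $\Gamma g_0$. Then $E_{g_0}$ takes the value $E_{g_0}(i)$ on every circle of radius $r\leq1$ about $i$. So $E_{g_0}$ is constant, which is impossible.

Finally, suppose there is a secondary cusp $\sigma\infty$. With the notation of \eqref{eq:secondary}, put $\tau=n+\frac{i\log n}{2\pi m}+\zeta$. As $n\to\infty$ through the integers, $\omega E_\sigma(\tau)\to\beta e(m\zeta)$ locally uniformly in $\zeta$. By Hurwitz's theorem, the equation $\omega E_\sigma(\tau)=iv_0$ has a solution with $\zeta=O(1)$ for all large $n$. By \eqref{eq:transform} this gives a zero $z_\fa$ with $T\asymp\log n$ and $y\asymp T/n^2$. Now \eqref{eq:yT} forces $c\asymp n$, so $\im z_\fa\asymp c^{-2}\log c$.
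\end{proof}

\begin{mycoro}\label{cor:connected}
Every component of $\Omega^+$ contains a principal horoball.
\end{mycoro}
\begin{proof}
Let $W$ be a component. Since $E$ has zeros, $W\neq\mh$. So $\partial W$ contains a piece of the real locus $h^{-1}(\mr\cup\{\infty\})$ near which $h$ is injective. As $\Gamma\infty$ is dense in $\mr$, there is a point $z_0$ inside this piece with $h(z_0)\in\Gamma\infty$. Translating $W$ by an element of $\Gamma$, we may assume $h(z_0)=\infty$, that is, $E(z_0)=0$. Near $z_0$ the sets $W$ and $\Omega^+$ agree. Hence the arc that starts at $z_0$ lies in $W$ for $t>0$, and it enters a principal horoball.
\end{proof}

The same argument applies to the derivative of a cusp form. For $\fa\in\mh$ put $c_\fa=(\im\fa)^{-1/2}$. For a cusp $\fa\neq\infty$, let $c_\fa>0$ be the lower left entry of a scaling matrix.

\begin{mytheo}\label{thm:cuspform}
Let $f\neq0$ be a cusp form for $\Gamma$ of real weight $k>0$, with a unitary multiplier system. The zeros of $f'/f$, repeated according to multiplicity, can be listed as $z_\fa$, where $\fa$ runs once over the distinct zeros of $f$ in $\mh$ and the cusps other than $\infty$. The point $z_\fa$ is joined to $\fa$ by a curve along which $if'/f$ increases from $0$ to $\infty$, and
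\[
\im z_\fa\asymp|z_\fa-\fa|\asymp c_\fa^{-2},
\]
with implied constants depending only on $\Gamma$ and $f$.
\end{mytheo}
\begin{proof}
Take $K=-\frac2k\log|f|-\log y$ in \eqref{eq:Edef}, so that $E=-\frac{iv_0}{k}f'/f$. Formulas \eqref{eq:transform} and \eqref{eq:hfacts} and Lemma \ref{lem:L} are unchanged. At every cusp $E_\sigma=\kappa+O(e^{-2\pi\im\tau})$, where $\kappa>0$ depends on the class of the cusp. So $Q\neq0$, and again no $E_g$ is constant. We regard all cusps as principal. Lemma \ref{lem:local} holds for them with $c=c_\fa$, the function $\phi$ now being close to $\sqrt\kappa\,\omega$.

For a zero $\fa\in\mh$ of order $m$, let $B_\fa$ be the hyperbolic disc about $\fa$ of a small fixed radius, and count these discs among the principal horoballs. Then \eqref{eq:outside} and \eqref{eq:escape} hold, with $T=Y$. If $g(\zeta)=\re\fa+\zeta\im\fa$, then
\[
\frac{c_\fa^2}{E(g\zeta)}=\frac1{E_g(\zeta)}=\frac{ik}{v_0m}(\zeta-i)+O(|\zeta-i|^2).
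\]
This is uniform in $\fa$, because $f$ has finitely many orbits of zeros and so the cosets $\Gamma g$ lie on finitely many circles. Hence the set where $E\le0$ in $\overline B_\fa$ is a single, nearly vertical curve from $\partial B_\fa$ to $\fa$, and Lemma \ref{lem:local} holds for $B_\fa$ too.

In the proof of Lemma \ref{lem:global} there is one new possibility, namely that $z_*$ is a pole of $E$. In that case $t_*=\infty$ and the arc enters one of the discs, as required. The bijection follows as before. So do the estimates, using only steps of the first kind and regarding $E_g$ as a map to the Riemann sphere. The lower bound for $|z_\fa-\fa|$ when $\fa\in\mh$ holds because $z_\fa\notin B_\fa$.
\end{proof}

\section{The inverse of $h$}
We return to the Eisenstein series. Since $e(h)=q\exp(2\pi v_0/E)$, the function $h$ has an inverse $F$ near $i\infty$, and Lagrange inversion gives
\[
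F(w)=w+iv(w)
\]
with $v$ as in \eqref{eq:vdef}. The question is whether $F$ continues to all of $\mh$. The next lemma is a version of a covering argument familiar in the theory of projective structures; compare \cite{CDF}.

\begin{mylemma}\label{lem:cover}
If $Q$ has no zero in $\Omega^\pm$, then $h$ maps each component of $\Omega^\pm$ biholomorphically onto $\mh^\pm$.
\end{mylemma}
\begin{proof}
By \eqref{eq:hfacts}, the factor by which $h$ stretches hyperbolic lengths is
\begin{equation}\label{eq:stretch}
\|h'\|:=\frac{y|h'|}{|\im h|}=\frac{V^2y^2|Q|}{\big||u|^2-1\big|}.
\end{equation}
This function is invariant, and it is positive and continuous on $\Omega^\pm$. It tends to $1$ in a principal cusp, and it is $\gg T$ high in a secondary cusp by \eqref{eq:secondary}. It tends to $\infty$ at any boundary point $z_0\in\mh$ of $\Omega^\pm$: we may assume $h(z_0)$ is finite, and then $|\im h|\leq|h-h(z_0)|\ll|z-z_0||h'|$. So $\|h'\|$ is bounded below by a positive constant on $\Omega^\pm$.

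Consequently any partial lift of a path of finite length in $\mh^\pm$ has finite length. It therefore converges to a point of $\mh$, which must lie in $\Omega^\pm$. Thus $h$ is a covering map on each component, and $\mh^\pm$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Clearly (c) implies (a). Also (b) implies (a), by Lemma \ref{lem:cover} applied to the component that contains $B_\infty$. So assume (a). Then $F$ is holomorphic on $\mh$.

We first claim that $F(\mh)\subset\mh$. Otherwise, choose $w_0\in\mh$ of greatest imaginary part with $F(w_0)\in\mr$. Then $v(w_0)\neq0$, and $E(F(w))=v_0/v(w)$ for $\im w>\im w_0$. As $w$ descends vertically to $w_0$, the point $F(w)$ traces a path of finite Euclidean length on which $E$ is bounded and $y\to0$. By \eqref{eq:Edef}, $K+\log y$ is bounded on this path. So $K\to+\infty$ while $u\to-1$, contrary to \eqref{eq:escape}.

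Thus $h(F(w))=w$ on $\mh$. The set $U=F(\mh)$ is open and connected. It is closed in $\Omega^+$, being the set where $F(h(z))=z$. So $U$ is the component of $\Omega^+$ that contains $B_\infty$, and Corollary \ref{cor:connected} gives $\Omega^+=\Gamma U$. As $h'$ and $E$ do not vanish on $U$, this proves (b).

For (c), note that $\gamma$ carries the arc of $\fa$ into $U$ for $t>0$. So $\tau_0=\gamma z_\fa$ lies on $\partial U$, and $h(\tau_0)=\gamma\infty=a/c$. In a local coordinate at $\tau_0$ we have $h=a/c+\zeta^m$. The set $U$ contains one of the small sectors on which $\im\zeta^m>0$, and $h$ maps that sector onto a half disc. Hence $F(w)\to\tau_0$ as $w\to a/c$.

Next, $F$ is injective on $\mh/\mz$, and the image of $0<\im w<1$ avoids a neighborhood of $i\infty$. This image therefore has finite Euclidean area, which gives $\sum n|v_n|^2<\infty$. Fej\'er's Tauberian theorem says that an Abel summable series $\sum a_n$ with $\sum n|a_n|^2<\infty$ converges. So \eqref{eq:vdef} converges at $a/c$, and $\tau_0=a/c+iv(a/c)$. Now \eqref{eq:exact} follows from \eqref{eq:transform}.
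\end{proof}

When $\Gamma$ is not regular, no other absolutely convergent series $\tilde v(w)=\sum_{n\geq0}\tilde v_ne(nw)$ can make the right side of \eqref{eq:exact} a zero of $E$ for every $\fa$. Indeed, $\tilde F(w)=w+i\tilde v(w)$ would satisfy $\tilde F(x)\in\mh$ and $h(\tilde F(x))=x$ on a dense subset of $\mr$. The minimum principle would give $\tilde F(\mh)\subset\mh$. The identity $h(\tilde F(w))=w$ would hold on an interval by continuity, and hence on $\mh$. So $\tilde v=v$, and (a) would hold.

\begin{mylemma}\label{lem:harnack}
Suppose $\Gamma$ is regular, and let $U=F(\mh)$. Then $\re v>0$ on $\mh$, and $|u|\leq1+2V$ at all points of $U$ with $y\leq1$. The stabilizer of $U$ in $\Gamma$ is $\Gamma_\infty$.
\end{mylemma}
\begin{proof}
The Schwarz lemma, applied to $e(w)\mapsto e(F(w))=e(w)e^{-2\pi v}$, gives $\re v\geq0$. With $\eta=\im w$, Harnack's inequality then gives $\re v\geq v_0\tanh\pi\eta$. At $z=F(w)$ we have $y=\eta+\re v$ and $u=2y/v-1=(2\eta+\bar v)/v$. Hence $|u|\leq1+V\eta\coth\pi\eta$, which is at most $1+2V$ when $y\leq1$. Since $|u|\to\infty$ as we approach a principal cusp $\fa\ne\infty$ vertically, $U$ cannot contain $B_\fa$. This proves the last assertion.
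\end{proof}

\section{The regular groups}
Condition (b) of Theorem \ref{thm:criterion} says that $h$ has no critical value in $\mh$. Replacing $K(z)$ by $K(nz)$ replaces $h(z)$ by $h(nz)/n$. So two groups whose functions $K$ are related by such a rescaling are both regular or both not.

\begin{proof}[Proof of Theorem \ref{thm:class} (ii)]
Call the cusps and elliptic points of $X$ its marked points. In genus zero, $Q(z)dz^2$ descends to a meromorphic quadratic differential on the sphere, whose divisor has degree $-4$. It has a double pole at the principal cusp, at worst simple poles at the other marked points, and no further poles. For a triangle group it follows that $Q$ vanishes in $\mh$ only at elliptic points. There $u=0$, so the group is regular.

Next take the signature $(0;2,2,2,\infty)$. The differential has a pole at a point of order $2$ exactly when $Q\neq0$ there. Counting degrees shows that the zeros of $Q$ form a single orbit. Suppose this orbit is not in $\Omega^-$. Since $X$ has one cusp, $K$ attains a minimum at some $z_0$. At that point $u=0$, and \eqref{eq:Edef} gives
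\[
\partial_z^2K=-\tfrac14V^2Q,\qquad \partial_z\partial_{\bar z}K=\frac1{4y^2}.
\]
The Hessian is nonnegative, so $V^2y^2|Q|\leq1$. By \eqref{eq:stretch}, $\|h'(z_0)\|\leq1$. On the other hand, Lemma \ref{lem:cover} gives an inverse branch of $h$ that maps $\mh^-$ onto the component of $\Omega^-$ containing $z_0$. This is a proper subset of $\mh$, so $\|h'(z_0)\|>1$ by the Schwarz--Pick lemma. The contradiction shows that the zeros of $Q$ lie in $\Omega^-$, so $\Gamma$ is regular.

The quotient of a once-punctured torus by its elliptic involution has signature $(0;2,2,2,\infty)$. By \eqref{eq:Kcusp}, the two functions $K$ are related by the rescaling $z\mapsto2z$. This settles the signature $(1;\infty)$.

For any other signature, there is a simple closed curve $\alpha$ that cuts $X$ into two pieces of negative orbifold Euler characteristic. In positive genus, let $\alpha$ bound a one-holed torus without marked points. In genus zero, let it enclose the principal cusp and one other marked point of least order. Each piece has a hyperbolic structure with geodesic boundary of any prescribed length $\ell$. Gluing them gives a group of the given signature for which $\alpha$ is a geodesic of length $\ell$.

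Let $A$ be the area of the piece that does not contain the principal cusp. Both $A$ and $V$ are independent of $\ell$. The hyperbolic Laplacian $y^2(K_{xx}+K_{yy})$ equals $1$, and the gradient of $K$ is bounded in the secondary cusps. So the flux of this gradient through $\alpha$ is $A$, and $|u|\geq A/\ell$ at some point of $\alpha$. Take $\ell<A/(1+2V)$. If $\Gamma$ were regular, this point would have a lift in $U$. That lift lies on a semicircle covering $\alpha$, which is disjoint from its translate by $1$ because $\alpha$ is simple. Hence $y\leq\frac12$, contradicting Lemma \ref{lem:harnack}.
\end{proof}

For prime level we need two estimates in level one.

\begin{mylemma}\label{lem:numerics}
Let $p$ be prime and $\zeta=n+e^{i\theta}$, where $n$ is an integer not divisible by $p$ and $\frac\pi3\leq\theta\leq\frac{2\pi}3$. Then $|u_1(\zeta)|\leq.082$ and $|u_1(\zeta/p)|\leq.907p-.999$.
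\end{mylemma}
\begin{proof}
From $\sigma_1(j)\leq j(j+1)/2$ we get
\begin{equation}\label{eq:tail}
|E_2(z)-1+24q|\leq24|q|\big((1-|q|)^{-3}-1\big)\leq.32|q|<.0014\qquad(y\geq\tfrac{\sqrt3}2).
\end{equation}
For $z=e^{i\theta}$ we have $-1/z=-\bar z$, and the transformation law shows that $e^{i\theta}u_1(z)$ is real. Hence
\[
|u_1(z)|=\frac{|\im u_1(z)|}{\sin\theta}=\frac\pi3|\im E_2(z)|\leq\frac\pi3\big(24e^{-2\pi y}|\sin2\pi x|+.0014\big).
\]
The first term in parentheses is less than $.076$ when $|x|\leq.4$, since then $y\geq\sqrt{.84}$. It is less than $.105\sin\frac\pi5<.062$ when $.4\leq|x|\leq.5$. This gives the first bound.

The points equivalent to $\zeta/p$ under $SL_2(\mz)$ have imaginary parts $p\sin\theta/|c\zeta+dp|^2$. This is at most $1/p$ if $c=0$, and at most $p/(4\sin\theta)$ if $|c|\geq2$. If $|c|=1$, it is at most $p\sin\theta/(2-2|\cos\theta|)$, because $p\nmid n$. In all cases it is at most $p\sqrt3/2$. So the equivalent point in the standard fundamental domain has $\frac{\sqrt3}2\leq y\leq\frac{p\sqrt3}2$, and by \eqref{eq:tail},
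\[
|u_1(\zeta/p)|\leq|\tfrac\pi3y-1|+25.5\,ye^{-2\pi y}.
\]
The right side is convex on this interval. It is less than $.2$ at the left endpoint, and less than $.907p-.999$ at the right endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class} (i)]
By \eqref{eq:KN} and rescaling, we may replace $N$ by the product of its prime divisors. The case $N=1$ is covered by (ii).

Let $N=p$ be prime, and let $\sigma\tau=-1/(p\tau)$. By \eqref{eq:KN},
\begin{equation}\label{eq:up}
u(z)=\frac{pu_1(pz)-u_1(z)}{p-1},\qquad u_\sigma(\tau)=-1+\frac{\pi p\im\tau}{3(p-1)}\big(E_2(\tau)-E_2(p\tau)\big).
\end{equation}
For large $R$ we form a simple closed curve $C$ in $\mh/\mz$ around $i\infty$. It consists of the circular pieces $z=(n+e^{i\theta})/p$, with $1\leq n\leq p-1$ and $\frac\pi3\leq\theta\leq\frac{2\pi}3$, together with the image under $\sigma$ of the two vertical sides and the top of the rectangle $|\re\tau|\leq\frac12$, $\frac{\sqrt3}2\leq\im\tau\leq R$.

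On the circular pieces, Lemma \ref{lem:numerics} gives $|u|\leq(.989p-.999)/(p-1)<1$. On the vertical sides $e(\tau)$ is negative, and \eqref{eq:tail} gives $0<E_2(\tau)-E_2(p\tau)<25e^{-2\pi\im\tau}$. Then $-1<u_\sigma<0$ by \eqref{eq:up}. So on all these parts of $C$ we have $\re E>0$ and $\im h<0$. On the remaining part, $y\asymp1/R$, while
\[
h(z)=\sigma\big(\tau-iv_0/E_\sigma(\tau)\big)=O(e^{-2\pi R}).
\]
Thus $\im h<y$ there, which again means that $\re E>0$.

By the minimum principle, $E$ has no zero inside $C$ in the $q$-disc. So $e(h)=q\exp(2\pi v_0/E)$ is holomorphic inside $C$, with exactly one zero. Given $r<1$, it has modulus greater than $r$ on $C$ once $R$ is large. By Rouch\'e's theorem it takes each value of modulus less than $r$ exactly once. Hence $v=v_0/E$ is a holomorphic function of $e(h)$ on the disc of radius $r$. This is condition (a).

Now let $N$ be squarefree with at least two prime factors, so that $X$ has at least four cusps. The Atkin--Lehner matrices $\sigma$ serve as scaling matrices for all of them, and they permute the functions $K_1(\delta z)$, $\delta|N$. Every coefficient in \eqref{eq:KN} is real and nonzero. Hence at each secondary cusp $E_\sigma$ has real Fourier coefficients, and $m=1$ in \eqref{eq:secondary}. It follows that $E_\sigma<0$, and so $|u_\sigma|>1$, high up on one of the lines $\re\tau=0$ and $\re\tau=\frac12$. The reflection $\iota(z)=-\bar z$ acts on $X$, preserves $K$, and commutes there with the Atkin--Lehner involutions. So every secondary cusp of $X$ is a limit of points of $\Gamma\backslash\Omega^+$ that are fixed by $\iota$.

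Suppose $\Gamma$ is regular. Such a fixed point lifts to some $z\in U$ with $\iota z\in\Gamma z$. Since $\iota U=U$, Lemma \ref{lem:harnack} gives $\iota z\in z+\mz$, so $x\in\frac12\mz$. But the images in $X$ of the lines $x=0$ and $x=\frac12$ approach only the cusps $\infty$, $0$, and $\frac12$. Then $X$ has at most three cusps, which is a contradiction.
\end{proof}

\section{The modular group}
Now let $\Gamma=PSL_2(\mz)$. Let $S$ be the strip $0\leq\re w\leq\frac12$, and put
\[
D_0=\{z\in S:y>0,\ |z|\geq1\},\qquad D_1=\{w\in S:\im w\geq0\text{ or }|w|\leq1\}.
\]
We use \cite[Theorem 1.1]{Bonk}: the function $h$ maps $D_0$ homeomorphically onto $D_1$, conformally in the interior, and sends the vertices $i,e^{\pi i/3},\infty$ to $-i,e^{-\pi i/3},\infty$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The inverse $F:D_1\to D_0$ takes the circular side to the circular side. So the reflection $F(w)=1/\overline{F(1/\bar w)}$ continues it to all of $S$. The continued function takes its values in $S\cap\mh$ and is bounded for $\im w\leq0$. It satisfies $\re F=\re w$ on the line $\re w=0$, and on the part of the line $\re w=\frac12$ where $\im w\geq-\frac{\sqrt3}2$.

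Therefore $\im v=\re w-\re F$ is a bounded harmonic function on $S$ that is nonnegative on the boundary, and hence everywhere. Also $\re v=\im F-\im w>0$. This is clear for $\im w\leq0$, and it follows from Lemma \ref{lem:harnack} for $\im w>0$.

Consider $\Phi=v_0/v$ as a function of $\xi=e(w)$, and put $R=e^{\pi\sqrt3}$. We have shown that $\im\Phi\leq0$ on the upper half plane, that $\Phi$ is positive on $(-R,\infty)$, and that $\Phi(\xi)\to0$ as $\xi\to+\infty$. By reflection, $\Phi$ is holomorphic on $\mc\setminus(-\infty,-R]$. By the classical characterization of Stieltjes functions \cite[Chapter 7]{SSV}, a function with these properties equals $\int_{[R,\infty)}(\lambda+\xi)^{-1}d\rho(\lambda)$ for a positive measure $\rho$. Substituting $s=1/\lambda$ and using $\Phi(0)=1$, we get
\[
\Phi(\xi)=\int\frac{d\nu(s)}{1+s\xi}
\]
for a probability measure $\nu$ on $(0,1/R]$. Now \eqref{eq:exact} becomes \eqref{eq:stieltjes}.

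With $\xi=e(a/c)$, the quantity \eqref{eq:error} equals $\frac\pi6\big|\int s^M(1+s\xi)^{-1}d\nu\big|$. Its square is the integral, against the positive measure $\frac{\pi^2}{36}(ss')^Md\nu(s)d\nu(s')$, of
\[
\re\frac1{(1+s\xi)(1+s'\bar\xi)}=\frac1{2(1-ss')}\Big(\frac{1-s^2}{|1+s\xi|^2}+\frac{1-s'^2}{|1+s'\xi|^2}\Big).
\]
The right side increases strictly as $|\arg\xi|$ goes from $0$ to $\pi$, which proves the monotonicity. The extreme cases $\xi=1$ and $\xi=-1$ occur exactly for $c=1$ and $c=2$. Finally, $y_1=\frac\pi6\Phi(1)<\frac\pi6<\frac\pi6\Phi(-1)=4y_2$, which gives \eqref{eq:sharp}.
\end{proof}

\end{document}
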